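\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mR}{\mathbb R}
\newcommand{\mI}{\mathbb I}
\newcommand{\LT}{\mathbb L^\infty_T}
\newcommand{\bC}{\mathbf C}
\newcommand{\sA}{\mathscr A}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sS}{\mathscr S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hk}{\ensuremath{(\mathbf H^\beta_\kappa)}}
\newcommand{\Hs}{\ensuremath{(\mathbf H^\gamma_\sigma)}}
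\newcommand{\Hb}{\ensuremath{(\mathbf H^\eta_b)}}
\newcommand{\HA}[1]{\ensuremath{(\mathbf A^{#1})}}
\allowdisplaybreaks

\begin{document}

\title[The exact range of Schauder's estimates]{The exact range of Schauder's estimates for nonlocal equations with singular L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents for which Schauder's estimate from $\bC^\beta$ to $\bC^{\alpha+\beta}$ holds for the class of equations
$$
\p_tu=\sL^{(\alpha)}_{\kappa,\sigma}u+b\cdot\nabla u+f,\qquad u(0)=0.
$$
Here $\alpha\in(0,2)$, the underlying stable L\'evy measure may be singular, the intensity $\kappa$ is $\beta$-H\"older, the jump matrix $\sigma$ is $\gamma$-H\"older, and the drift $b$ is $\eta$-H\"older and possibly unbounded. The estimate holds throughout the class if and only if
$$
\alpha+\eta>1,\qquad \beta\le\min\{\alpha,\gamma,\alpha\gamma,\eta\},\qquad\text{and }\beta<\gamma\text{ when }\alpha=1.
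$$
For $\alpha\le1/2$ we give smooth data whose solution is not Lipschitz. This answers questions of Hao, Wang and Wu and of Chen, Hao and Zhang in the negative. We also determine when small drifts of the critical regularity $1-\alpha$ are allowed.
\end{abstract}

\maketitle

\section{Introduction}

For a uniformly elliptic equation $a_{ij}\p_i\p_ju+b_i\p_iu=f$ in $\mR^d$ with coefficients in $\bC^\beta$, Schauder's theory gives
$$
\|u\|_{\bC^{2+\beta}}\le c\,(\|u\|_\infty+\|f\|_{\bC^\beta}),
$$
and there is no upper limit on $\beta$. Analogous estimates are known for nonlocal operators whose kernels are comparable to that of the fractional Laplacian \cite{Ba,DK,LiZ}. When the jumps are confined to a few directions that turn with $x$, the available results restrict the exponents in several ways. Our purpose is to find out which restrictions are necessary.

We study the equation
\begin{equation}\label{PDE}
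\p_tu=\sL^{(\alpha)}_{\kappa,\sigma}u+b\cdot\nabla u+f\quad\text{on }[0,T]\times\mR^d,\qquad u(0)=0,
\end{equation}
where $\alpha\in(0,2)$, $z^{(\alpha)}:=z\one_{\alpha>1}+z\one_{|z|\le1}\one_{\alpha=1}$, and
\begin{equation}\label{LL}
\sL^{(\alpha)}_{\kappa,\sigma}u(x):=\int_{\mR^d}\Big(u(x+\sigma(t,x)z)-u(x)-\sigma(t,x)z^{(\alpha)}\cdot\nabla u(x)\Big)\kappa(t,x,z)\,\nu(\dif z).
\end{equation}
The measure $\nu$ is any non-degenerate $\alpha$-stable L\'evy measure (Subsection \ref{Levy}). We write $\bC^s$ for the Besov space $\mathbf B^s_{\infty,\infty}$, which is the H\"older space when $s>0$ is not an integer. The coefficients are Borel functions. We assume that for some $\beta,\gamma,\eta>0$ and $c_0\ge1$, and for all $t,x,z,\xi$:
\begin{itemize}
\item[\Hk] $\kappa(t,x,z)\ge c_0^{-1}$ and $\|\kappa(t,\cdot,z)\|_{\bC^\beta}\le c_0$.
\item[\Hs] $|\sigma(t,x)\xi|\ge c_0^{-1}|\xi|$ and $\|\sigma(t,\cdot)\|_{\bC^\gamma}\le c_0$. If $\gamma=1$, also $\|\nabla\sigma(t,\cdot)\|_\infty\le c_0$.
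\item[\Hb] $b(t,\cdot)$ is continuous and $|b(t,0)|+\|\nabla b(t,\cdot)\|_{\bC^{\eta-1}}\le c_0$.
\end{itemize}
For $\eta<1$, the bound on $\nabla b$ says that $|b(t,x)-b(t,y)|\le c|x-y|^\eta$ when $|x-y|\le1$. In particular, $b$ may grow linearly.

For the fractional Laplacian with $\alpha\le1$, Silvestre \cite{Si} proved that solutions are differentiable when $\alpha+\eta>1$. For singular measures, Chaudru de Raynal, Menozzi and Priola \cite{CMP} obtained Schauder's estimate when $\sigma=\mI$ and $1-\alpha<\beta<\alpha<1$. Hao, Wang and Wu \cite{HWW} allowed $\kappa$ and $\sigma$ to vary. They assumed
\begin{equation}\label{old}
\gamma\le1,\qquad \eta=\beta,\qquad 1-\alpha<\beta<(\alpha\wedge1)\gamma,\qquad\alpha+\beta\notin\mathbb N,
\end{equation}
together with a cancellation condition on $\kappa\nu$ when $\alpha=1$. Condition \eqref{old} forces $\alpha>1/2$. They asked whether this restriction can be dropped, and left the case $\alpha+\beta=1$ open \cite[Remarks 1.3 and 3.10]{HWW}. For cylindrical noise, Lipschitz $\sigma$ and $b=0$, Chen, Hao and Zhang \cite{CHZ} proved semigroup estimates of every order below $\alpha+\alpha\wedge1$. This gives a gradient estimate for $\alpha>1/2$, and they raised the same question \cite[Remark 1.2(iii)]{CHZ}.

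Two later works treat small $\alpha$. Fern\'andez-Real and Ros-Oton \cite{FR} proved interior a priori estimates for symmetric elliptic equations without drift. For cylindrical operators with $\gamma$-H\"older directions and $\alpha,\gamma\le1$, their Proposition 3.2 applies when $\beta<\alpha\gamma$. Li and Zhao \cite{LZ} recently proved the a priori estimate for all $\alpha\in(0,1)$ and $\beta=\eta\in(1-\alpha,1)$, for translation invariant stable operators and bounded drifts. They also indicate an extension to jump measures lying between two fixed stable measures. That extension does not include singular measures whose directions turn with $x$.

Let $\LT(\bC^s)$ be the space of Borel functions with $\sup_{t\le T}\|f(t,\cdot)\|_{\bC^s}<\infty$, and let $\|\cdot\|_{\LT}$ be the supremum norm on $[0,T]\times\mR^d$. Solutions are understood as in Definition \ref{DEF}. Those in $\LT(\bC^s)$ with $s>\alpha\vee1$ are exactly the classical solutions of \cite{HWW}. Our main result is the following.

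\begin{theorem}\label{MAIN}
Let $d\ge1$, $\alpha\in(0,2)$ and $\beta,\gamma,\eta,T>0$. Consider the condition
\begin{equation}\label{range}
\alpha+\eta>1,\qquad\beta\le\min\{\alpha,\gamma,\alpha\gamma,\eta\},\qquad\beta<\gamma\ \text{ if }\alpha=1.
\end{equation}
\begin{itemize}
\item[(i)] Suppose \eqref{range} holds. Under \Hk, \Hs\ and \Hb, equation \eqref{PDE} has a unique solution for each $f\in\LT(\bC^\beta)$, and
\begin{equation}\label{SCH}
\|u\|_{\LT(\bC^{\alpha+\beta})}\le c\,\big(\|f\|_{\LT(\bC^\beta)}+\|u\|_{\LT}\big),\qquad\|u\|_{\LT}\le T\|f\|_{\LT},
\end{equation}
where $c=c(d,\alpha,\beta,\gamma,\eta,c_0,\nu)$.
\item[(ii)] Suppose \eqref{range} fails, and let $\nu$ be the symmetric cylindrical measure. Then there are $f\in\LT(\bC^\beta)$ and time-independent coefficients satisfying the three assumptions for some $c_0$, such that \eqref{PDE} has a unique solution and this solution is not in $\LT(\bC^{\alpha+\beta})$. One can take $b\in\bC^{\eta\vee(1-\alpha)}$, with $\kappa=1$ if $d\ge2$ and $\kappa=2+\cos z$ if $d=1$.
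\end{itemize}
\end{theorem}

Part (i) covers every $\alpha\in(0,2)$, the endpoint $\beta=(\alpha\wedge1)\gamma$ of \eqref{old} for $\alpha\ne1$, integer values of $\alpha+\beta$, and exponents $\beta\ge1$. It needs no cancellation condition. The examples in part (ii) do satisfy the cancellation condition of \cite{HWW}. They show that even smooth data give no more than $\bC^{2\alpha}$ regularity in general. The next theorem shows that $\alpha>1/2$ cannot be dropped from the theorem of \cite{HWW} on classical solutions, nor from the gradient estimate of \cite{CHZ}.

\begin{theorem}\label{HALF}
Let $d\ge2$, $\alpha\in(0,1/2]$, $\kappa=1$ and $b=0$, and let $\nu$ be the symmetric cylindrical measure. There are $\sigma,f\in C_b^\infty(\mR^d)$, with $\det\sigma=1$, such that the solution of \eqref{PDE} satisfies $\sup_{t\le T}\|\nabla u(t)\|_\infty=\infty$ for every $T>0$. Moreover, let $Z$ be the cylindrical $\alpha$-stable process and $P_t$ the semigroup of $\dif X_t=\sigma(X_{t-})\dif Z_t$. Then
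$$
\sup_{t_1<t<t_2}\|\nabla P_tf\|_\infty=\infty\qquad\text{whenever }0<t_1<t_2.
$$
\end{theorem}

By Theorem \ref{MAIN}(ii), drifts in the critical space $\bC^{1-\alpha}$ cannot be allowed without a size restriction. For small ones the answer is as follows. It includes the case $\alpha+\beta=1$ left open in \cite{HWW}.

\begin{theorem}\label{CRIT}
Let $\alpha<1$ and assume \eqref{range}. If $\alpha+\beta<1$, there is $\eps_0=\eps_0(d,\alpha,\beta,\gamma,c_0,\nu)>0$ such that Theorem \ref{MAIN}(i) remains true for the drift $b+b^*$ whenever $\|b^*\|_{\LT(\bC^{1-\alpha})}\le\eps_0$. If $\alpha+\beta\ge1$, there is no such $\eps_0$, even for the symmetric cylindrical measure with $\kappa=1$, $\sigma=\mI$ and $b=0$.
\end{theorem}

Small critical drifts were also considered in \cite[Remark 1.4]{XY}. The bounds $\beta\le\alpha$ and $\beta\le\alpha\gamma$ come from large jumps that depend on the starting point. When these are absent or sufficiently rare, classical solutions exist for every $\alpha$.

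\begin{corollary}\label{COR}
Let $\beta\le\eta$ and $\alpha+\eta>1$. Theorem \ref{MAIN}(i) holds without the rest of \eqref{range} in each of the following cases.
\begin{itemize}
\item[(a)] $\sigma$ does not depend on $x$.
\item[(b)] $\alpha,\beta<1$ and $1-\alpha<\beta\le\gamma\le1$; the lower bound in \Hk\ is required only for $|z|\le1$; and $\kappa\ge0$ satisfies $\int_{|z|>1}|z|\kappa(t,x,z)\nu(\dif z)\le c_0$.
\end{itemize}
\end{corollary}

\begin{remark}
The estimates are proved by a maximum principle on frequency blocks. This method goes back to Wang and Zhang \cite{WZ} and was used for Schauder's estimates in \cite{LiZ}. The idea of cutting the dyadic annuli into narrow pieces to handle singular measures is due to Li and Zhao \cite{LZ}. We use small balls, and get the dissipation from the pointwise identity for $|v|^2$, in the spirit of \cite{CV}. The commutator estimates use the usual paraproduct splitting \cite{BCD}. The exact range comes from the upper bounds of Lemma \ref{SYM} and the matching asymptotics of Lemma \ref{TAIL}.
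\end{remark}

Section \ref{S2} collects the function spaces and the estimates for frozen operators. Section \ref{S3} proves the maximum principle and the a priori estimate for a general class of L\'evy-type operators. Section \ref{S4} constructs the solutions and the counterexamples.

We use the following conventions.
\begin{itemize}
\item $A\lesssim B$ means $A\le cB$, with $c$ depending only on the fixed parameters.
\item $B_R$ is the open ball of radius $R$ centered at $0$, and $e_1,\dots,e_d$ is the standard basis.
\item $\delta_hg:=g(\cdot+h)-g$, and $[\cdot,\cdot]$ is the commutator of two operators.
\item In any dimension, $\chi\in C_c^\infty(B_1)$ is radial, $0\le\chi\le1$, and $\chi=1$ on $B_{1/2}$.
\item From now on we omit the superscript in $\sL^{(\alpha)}_{\kappa,\sigma}$.
\end{itemize}

\section{Preliminaries}\label{S2}

\subsection{H\"older spaces and Besov spaces}

Fix a smooth, radial and radially non-increasing function $\phi_0$ that equals $1$ on $B_1$ and vanishes outside $B_2$. Put $\phi:=\phi_0-\phi_0(2\,\cdot)\ge0$, and define the Fourier multipliers
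$$
S_k:=\phi_0(2^{-k}D),\qquad\Delta_0:=S_0,\qquad\Delta_j:=\phi(2^{-j}D)\quad(j\ge1).
$$
For $s\in\mR$, let $\|g\|_{\bC^s}:=\sup_{j\ge0}2^{js}\|\Delta_jg\|_\infty$. The \emph{spectrum} of a function is the support of its Fourier transform. We denote by $\mathcal E_\lambda$ the set of bounded complex functions with spectrum in $\bar B_\lambda$.

The following facts are standard \cite{BCD,Tr}. Bernstein's inequalities give $\|\nabla^kv\|_\infty\lesssim\lambda^k\|v\|_\infty$ for $v\in\mathcal E_\lambda$, and $\|\Delta_jg\|_\infty\lesssim2^{-j}\|\Delta_j\nabla g\|_\infty$ for $j\ge1$. For $s>0$, the space $\bC^s$ is an algebra and $\|g-S_kg\|_\infty\lesssim2^{-ks}\|g\|_{\bC^s}$. Moreover,
\begin{align}
\|g\|_{\bC^s}&\asymp\|g\|_\infty+\sup_{0<|h|\le1}|h|^{-s}\|\delta_h^2g\|_\infty,&&0<s<2,\label{second}\\
\|g\|_{\bC^\theta}&\lesssim\|g\|_\infty^{1-\theta/s}\|g\|_{\bC^s}^{\theta/s},&&0<\theta<s.\label{interp}
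\end{align}
Finally, if $F(x,y)$ has spectrum in a product $E_1\times E_2$ of compact sets, then $x\mapsto F(x,x)$ has spectrum in $E_1+E_2$. This applies in particular to a product of two functions.

\begin{lemma}\label{DRIFT}
Let $b$ be continuous, with $N:=\|\nabla b\|_{\bC^{\eta-1}}<\infty$. For $k\ge0$ and $\eta'\in(0,1)\cap(0,\eta]$,
\begin{equation}\label{b1}
\|b-S_kb\|_\infty\lesssim N2^{-k\eta},\qquad|b(x)-b(y)|\lesssim N\big(|x-y|^{\eta'}+|x-y|\big).
\end{equation}
For $n\ge1$, the field $b_n:=\chi(\cdot/n)b$ belongs to $\bC^\eta$, and $\|\nabla b_n\|_{\bC^{\eta-1}}\lesssim N+|b(0)|$. For $\varphi\in\sS(\mR^d)$, bounded $u$ and $l\ge0$,
\begin{equation}\label{b2}
|\langle b\cdot\nabla\Delta_lu,\varphi\rangle|\le C_\varphi\,(N+|b(0)|)\,2^{l(1-\eta)}\|\Delta_lu\|_\infty,
\end{equation}
where $C_\varphi$ is a Schwartz seminorm of $\varphi$.
\end{lemma}

\begin{proof}
By Bernstein's inequalities, $\|b-S_0b\|_{\bC^\eta}\lesssim N$ and $\|\nabla^mS_0b\|_\infty\lesssim N$ for each $m\ge1$. This gives \eqref{b1} and $|S_kb(x)|\lesssim(N+|b(0)|)(1+|x|)$. The claims on $b_n$ follow by multiplying $b-S_0b$ and $S_0b$ by $\chi(\cdot/n)$ separately.

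The bound \eqref{b2} is clear for $l<4$. For $l\ge4$, write $S=S_{l-4}$ and
$$
\varphi b=\varphi\,(b-Sb)+(\varphi-S\varphi)\,Sb+S\varphi\,Sb.
$$
The first two terms have $L^1$ norm at most $C_\varphi(N+|b(0)|)2^{-l\eta}$. The last has spectrum in $\bar B_{2^{l-2}}$, so its pairing with $\nabla\Delta_lu$ vanishes.
\end{proof}

Consequently, if $u\in\bC^s$ with $s>0$ and $s+\eta>1$, the series
\begin{equation}\label{young}
b\cdot\nabla u:=\sum_{l\ge0}b\cdot\nabla\Delta_lu
\end{equation}
converges in $\sS'(\mR^d)$. For $s>1$ its sum is the pointwise product.

\subsection{L\'evy measures and frozen operators}\label{Levy}

An $\alpha$-stable L\'evy measure has the form $\nu(\dif z)=r^{-1-\alpha}\dif r\,\Sigma(\dif\theta)$ in polar coordinates $z=r\theta$, where $\Sigma$ is a finite measure on the unit sphere. It is non-degenerate if $\Sigma$ is not concentrated on a hyperplane through $0$. Equivalently, $\min_{|e|=1}\int|e\cdot\theta|^2\Sigma(\dif\theta)>0$. The symmetric cylindrical measure corresponds to $\Sigma=\sum_k(\delta_{e_k}+\delta_{-e_k})$, a sum of Dirac masses.

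We work with a larger class of operators. Given a Borel kernel $\mu_{t,x}$ on $\mR^d\setminus\{0\}$ and a Borel vector field $a$, define the frozen operators
$$
\sA_{t,x}v(y):=\int\Big(v(y+w)-v(y)-\one_{|w|\le1}w\cdot\nabla v(y)\Big)\mu_{t,x}(\dif w)+a(t,x)\cdot\nabla v(y),
$$
and set $\sA v(t,x):=\sA_{t,x}v(x)$.

\begin{definition}
The operator $\sA$ satisfies \HA{\beta} if there are $K\ge1$ and $\rho\in(0,1)$ with the following two properties. First, for all $t,x$, all unit vectors $e$ and all $r\in(0,1]$,
\begin{equation}\label{A1}
\begin{gathered}
K^{-1}r^{2-\alpha}\le\int_{|w|\le r}|e\cdot w|^2\mu_{t,x}(\dif w)\le Kr^{2-\alpha},\\
|a(t,x)|+\int_{|w|>1}\log(2+|w|)\,\mu_{t,x}(\dif w)\le K.
\end{gathered}
\end{equation}
Second, for all $t$, all $\lambda\ge1$ and all $v\in\mathcal E_\lambda$ with $\|v\|_\infty\le1$,
\begin{equation}\label{A2}
\sup_x|\sA_{t,x}v(0)|\le K\lambda^\alpha\log(2\lambda),\qquad\|x\mapsto\sA_{t,x}v(0)\|_{\bC^\beta}\le K\lambda^{\alpha+\rho\beta}.
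\end{equation}
\end{definition}

By \eqref{interp}, \HA{\beta} implies \HA{\theta} for $0<\theta<\beta$, with $\rho':=(1+\rho)/2$ in place of $\rho$. For $u\in\bC^s$ with $s>\alpha$ we put $\sA u:=\sum_l\sA\Delta_lu$. By \eqref{A2} the series converges uniformly and $\|\sA u\|_\infty\lesssim\|u\|_{\bC^s}$. For $\sA=\sL_{\kappa,\sigma}$ this agrees with \eqref{LL}, because the integral \eqref{LL} is bounded from $\bC^{s'}$ to $L^\infty$ for every $s'>\alpha$.

\begin{lemma}\label{SYM}
Let $\beta\le\min\{\alpha,\gamma,\alpha\gamma\}$, with $\beta<\gamma$ if $\alpha=1$. Under \Hk\ and \Hs, the operator $\sL_{\kappa,\sigma}$ satisfies \HA{\beta} with $\rho=1/2$.
\end{lemma}

\begin{proof}
We suppress $t$. Let $\mu_x$ be the image of $\kappa(x,z)\nu(\dif z)$ under $z\mapsto\sigma(x)z$, and let
$$
a(x):=\int\big(\one_{|\sigma(x)z|\le1}\sigma(x)z-\sigma(x)z^{(\alpha)}\big)\kappa(x,z)\nu(\dif z).
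$$
Since $\sigma$ and $\sigma^{-1}$ are bounded, \eqref{A1} follows from the scaling and non-degeneracy of $\nu$. This uses the lower bound on $\kappa$ only for $|z|\le1$.

If $\gamma\ge2$, replace it by a number in $(\alpha\vee1,2)$. Fix $v$ as in \eqref{A2} and $0<|h|\le1$, and put
$$
L:=\lambda^\alpha\log(2\lambda),\qquad r:=\lambda|z|,\qquad\tau:=|h|^{\gamma\wedge1}.
$$
Then $|\delta_h\sigma|\lesssim\tau$, $|\delta_h^2\sigma|\lesssim|h|^\gamma$ and $\tau^\alpha\le|h|^\beta$. For a matrix $M$ let
$$
g_z(M):=v(Mz)-v(0)-Mz^{(\alpha)}\cdot\nabla v(0),\qquad\Phi_z(x):=g_z(\sigma(x)).
$$
Thus $\sA_xv(0)=\int\Phi_z(x)\kappa(x,z)\nu(\dif z)$. We claim that
\begin{equation}\label{Ik}
I_k:=\sup_x\int|\delta_h^k\Phi_z(x)|\,\nu(\dif z)\lesssim L|h|^{k\beta/2},\qquad k=0,1,2.
\end{equation}
Since $\beta<2$, we also have $|\delta_h^k\kappa|\lesssim|h|^{k\beta/2}$ for $k=0,1,2$. The identity
$$
\delta_h^2(\kappa\Phi)=\kappa(\cdot+2h)\,\delta_h^2\Phi+2\,\delta_h\kappa(\cdot+h)\,\delta_h\Phi+\Phi\,\delta_h^2\kappa
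$$
and \eqref{second} then bound both quantities in \eqref{A2} by a multiple of $L$, which proves the lemma. It remains to prove \eqref{Ik}.

(1) \textbf{Case $\alpha<1$.} By Bernstein's inequality, $|\Phi_z|\lesssim r\wedge1$ and $|\delta_h\Phi_z|\lesssim(r\tau)\wedge1$. Hence $I_0\lesssim\lambda^\alpha$ and $I_1+I_2\lesssim(\lambda\tau)^\alpha\le\lambda^\alpha|h|^\beta$.

(2) \textbf{Case $\alpha>1$.} On bounded sets of matrices, $|g_z|+|\nabla_Mg_z|\lesssim r\wedge r^2$. With $M_i:=\sigma(x+ih)$,
$$
\delta_h^2\Phi_z(x)=\big[g_z(M_2)-g_z(2M_1-M_0)\big]+\big[g_z(2M_1-M_0)-2g_z(M_1)+g_z(M_0)\big].
$$
The arguments in the first bracket differ by $\delta_h^2\sigma(x)$. In the second bracket the affine part of $g_z$ cancels, leaving a second difference of $v$ with step $(M_1-M_0)z$. Therefore
\begin{equation}\label{diffs}
|\delta_h\Phi_z|\lesssim\tau\,(r\wedge r^2),\qquad|\delta_h^2\Phi_z|\lesssim|h|^\gamma(r\wedge r^2)+\big((r\tau)^2\wedge1\big).
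\end{equation}
Integration gives $I_0\lesssim\lambda^\alpha$, $I_1\lesssim\lambda^\alpha\tau$ and $I_2\lesssim\lambda^\alpha(|h|^\gamma+\tau^\alpha)$. As $\tau\le|h|^{\beta/2}$, this proves \eqref{Ik}.

(3) \textbf{Case $\alpha=1$.} For $|z|\le1$ the bounds on $g_z$ in Case (2) are unchanged. For $|z|>1$ we have $|g_z|\le2$ and $|\nabla_Mg_z|\lesssim r=r\wedge r^2$. So $I_0\lesssim L$, and \eqref{diffs} holds for all $z$. We use \eqref{diffs} for $|z|\le1/\tau$, and $|\Phi_z|\le2$ for $|z|>1/\tau$. Since $\int_{|z|\le1/\tau}(r\wedge r^2)\nu(\dif z)\lesssim L\log(2/\tau)$, we get
$$
I_1\lesssim L\tau\log(2/\tau),\qquad I_2\lesssim L|h|^\gamma\log(2/\tau)+\lambda\tau.
$$
Now \eqref{Ik} follows from $\tau\le|h|^\beta$ and $\beta<\gamma$.
\end{proof}

The next lemma is the only place where the lower bound in \eqref{A1} is used.

\begin{lemma}\label{DISS}
Assume \eqref{A1}. There is $\delta=\delta(d,K)\in(0,1)$ with the following property. If $|\xi|\ge1$ and $v$ is bounded with spectrum in $\xi+\bar B_{\delta|\xi|}$, then for all $t,x$,
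$$
\mathcal D(v)(t,x):=\int|v(x+w)-v(x)|^2\mu_{t,x}(\dif w)\ge\frac{|\xi|^\alpha}{8K}\Big(|v(x)|^2-\frac14\|v\|_\infty^2\Big).
$$
\end{lemma}

\begin{proof}
Write $v(x)=\e^{i\xi\cdot x}g(x)$. Then $\|\nabla g\|_\infty\le C_d\delta|\xi|\|v\|_\infty$ and
$$
v(x+w)-v(x)=(\e^{i\xi\cdot w}-1)v(x)+\e^{i\xi\cdot(x+w)}\big(g(x+w)-g(x)\big).
$$
For $|w|\le1/|\xi|$ we have $|\e^{i\xi\cdot w}-1|\ge|\xi\cdot w|/2$. The inequality $|A+B|^2\ge|A|^2/2-|B|^2$ gives
$$
|v(x+w)-v(x)|^2\ge\tfrac18|\xi\cdot w|^2|v(x)|^2-C_d^2\delta^2|\xi|^2|w|^2\|v\|_\infty^2.
$$
Integrate over $|w|\le1/|\xi|$, use \eqref{A1}, and choose $\delta$ with $dKC_d^2\delta^2\le1/(32K)$.
\end{proof}

\section{Schauder's estimates for nonlocal equations}\label{S3}

In this section $\sA$ satisfies \HA{\beta} for some $\beta>0$, the drift satisfies \Hb\ with $\alpha+\eta\ge1$, and $f\in\LT(\bC^\beta)$. For $\vartheta\in[0,1]$ we consider
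\begin{equation}\label{GE}
\p_tu=\sG u+f,\quad u(0)=0,\qquad\sG:=\vartheta\Delta+\sA+b\cdot\nabla.
\end{equation}
We write $\sG_t$ when the time matters. The Laplacian is included for use in the existence proof.

\begin{definition}[Solutions]\label{DEF}
A solution of \eqref{GE} is a continuous function $u$ on $[0,T]\times\mR^d$ that belongs to $\LT(\bC^s)$ for some $s>\alpha$ and satisfies
$$
\langle u(t),\varphi\rangle=\int_0^t\langle\sG_ru(r)+f(r),\varphi\rangle\,\dif r\qquad\text{for all }t\le T,\ \varphi\in\sS(\mR^d).
$$
The drift term is defined by \eqref{young}.
\end{definition}

By Lemma \ref{SYM}, $\sL_{\kappa,\sigma}$ satisfies \HA{\theta} for small $\theta>0$ even if \eqref{range} fails. So the definition applies to \eqref{PDE} whenever $\alpha+\eta\ge1$. If $\vartheta=0$ and either $s>1$ or $b=0$, all terms are continuous in $x$, and the integrated equation holds at every point.

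\begin{lemma}[Maximum principle]\label{MAX}
Let $W$ be real and continuous on $[0,T]\times\mR^d$, with $W(0)=0$ and $\sup_t\|W(t)\|_{C_b^3}<\infty$. Let $\Lambda,G\ge0$ be constants. Suppose that for each $x$ the function $W(\cdot,x)$ is absolutely continuous and $\p_tW\le\sG W-\Lambda W+G$ for almost every $t$. Then $W(t,x)\le G\int_0^t\e^{-\Lambda s}\dif s$.
\end{lemma}

\begin{proof}
Let $\psi(x):=\log(1+|x|^2)$. By \eqref{A1} and the linear growth of $b$, we have $\sG\psi\le C_1$ for some constant $C_1$. For $\eps>0$, the function
$$
Z(t,x):=\e^{\Lambda t}W(t,x)-G\int_0^t\e^{\Lambda s}\dif s-\eps(\psi(x)+C_1t)
$$
satisfies $\p_tZ\le\sG Z$. Its maximum $m(t)$ over $x$ is attained at a point $x_t$ in a fixed ball, so $m$ is continuous. Since $\sG_sZ(t)(x_t)\le0$ for every $s$, we have for $r<t$
$$
m(t)-m(r)\le Z(t,x_t)-Z(r,x_t)\le\int_r^t\sG_s\big(Z(s)-Z(t)\big)(x_t)\,\dif s.
$$
As $s\to t$, the function $Z(s)-Z(t)$ stays bounded in $C_b^3$ and tends to $0$ locally uniformly, hence in $C^2_{\rm loc}$. Also $\mu_{s,x}(|w|>R)\le K/\log R$ for $R>1$. So the integrand tends to $0$, and the upper left Dini derivative of $m$ is non-positive on $(0,T]$. Hence $m(t)\le m(0)=0$. Now let $\eps\to0$.
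\end{proof}

The main result of this section is the following a priori estimate.

\begin{theorem}[Schauder's estimates]\label{APR}
Let $\beta\le\eta$ and $\alpha+\eta>1$. Every solution $u\in\LT(\bC^{\alpha+\beta})$ of \eqref{GE} satisfies \eqref{SCH} with $c=c(d,\alpha,\beta,\eta,\rho,K,c_0)$. If $\alpha+\beta<1$, there is $\eps_0=\eps_0(d,\alpha,\beta,K)>0$ such that the same holds for the drift $b+b^*$ whenever $\|b^*\|_{\LT(\bC^{1-\alpha})}\le\eps_0$.
\end{theorem}

\subsection{Commutator estimates}

Fix a smooth function $p$ supported in $\{1/2\le|\xi|\le2\}$. For $j\ge1$ let $\Pi_j:=p(2^{-j}D)$. Its kernel $k_j$ satisfies $\int|y|^\theta|k_j(y)|\dif y\lesssim2^{-j\theta}$ for $\theta\ge0$. We suppress $t$ and write $u_l:=\Delta_lu$. Note that $\Pi_ju_l=0$ when $|l-j|\ge4$.

\begin{lemma}\label{COMA}
There is $\eps\in(0,\beta)$ such that $\|[\Pi_j,\sA]u\|_\infty\lesssim2^{-j\beta}\|u\|_{\bC^{\alpha+\beta-\eps}}$ for all $j\ge1$.
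\end{lemma}

\begin{proof}
Let $\theta:=(\beta\wedge1)/2$ and $\eps:=(1-\rho')\theta$, where $\rho'=(1+\rho)/2$. Normalize $\|u\|_{\bC^{\alpha+\beta-\eps}}=1$, and put $F_l(x,y):=\sA_xu_l(y)$. Applying \HA{\beta} and \HA{\theta} to $u_l(y+\cdot)$ gives, uniformly in $y$,
\begin{equation}\label{Fl}
\|F_l(\cdot,y)\|_{\bC^\beta}\lesssim2^{-l((1-\rho)\beta-\eps)},\qquad\|F_l(\cdot,y)\|_{\bC^\theta}\lesssim2^{-l(\beta-\theta)}.
\end{equation}
Each frozen operator commutes with convolutions, so
$$
[\Pi_j,\sA]u_l(x)=\int k_j(x-y)\big(F_l(y,y)-F_l(x,y)\big)\dif y.
$$
By the second bound in \eqref{Fl},
$$
\sum_{l>j-4}\|[\Pi_j,\sA]u_l\|_\infty\lesssim2^{-j\theta}\sum_{l>j-4}2^{-l(\beta-\theta)}\lesssim2^{-j\beta}.
$$

For $l\le j-4$, the commutator is $\Pi_j$ applied to $y\mapsto F_l(y,y)$. Let $\tilde F_l$ be the result of applying $S_{j-4}$ to the first variable of $F_l$. Its spectrum lies in $\bar B_{2^{j-3}}\times\bar B_{2^{j-3}}$, so $\Pi_j$ annihilates $y\mapsto\tilde F_l(y,y)$. By the first bound in \eqref{Fl},
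$$
\|[\Pi_j,\sA]u_l\|_\infty\lesssim\|F_l-\tilde F_l\|_\infty\lesssim2^{-j\beta}2^{-l((1-\rho)\beta-\eps)}.
$$
This is summable in $l$ because $\eps<(1-\rho)\beta$.
\end{proof}

\begin{lemma}\label{COMB}
Let $N:=\|\nabla b\|_{\bC^{\eta-1}}$. If $\alpha+\eta>1$ and $\beta\le\eta$, there is $\eps\in(0,\beta)$ such that
$$
\|[\Pi_j,b\cdot\nabla]u\|_\infty\lesssim N2^{-j\beta}\|u\|_{\bC^{\alpha+\beta-\eps}},\qquad j\ge1.
$$
If $\alpha+\eta=1$ and $\beta<\eta$, the same bound holds with $\eps=0$.
\end{lemma}

\begin{proof}
In the first case choose $\eta'\in(0,1)\cap(1-\alpha,\eta]$ and $0<\eps<\beta\wedge(\alpha+\eta'-1)$. In the second case put $\eta'=\eta$ and $\eps=0$. Normalize $N=\|u\|_{\bC^{\alpha+\beta-\eps}}=1$.

Let $|l-j|\ge4$ and $m:=l\vee j$. The spectrum of $S_{m-4}b\cdot\nabla u_l$ misses $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Hence, by \eqref{b1},
$$
\|[\Pi_j,b\cdot\nabla]u_l\|_\infty=\big\|\Pi_j\big((b-S_{m-4}b)\cdot\nabla u_l\big)\big\|_\infty\lesssim2^{-m\eta}2^l\|u_l\|_\infty.
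$$
For $|l-j|\le3$, again by \eqref{b1},
$$
|[\Pi_j,b\cdot\nabla]u_l(x)|=\Big|\int k_j(x-y)(b(y)-b(x))\cdot\nabla u_l(y)\dif y\Big|\lesssim2^{l(1-\eta')}\|u_l\|_\infty.
$$
Summing over $l$, we obtain
$$
\|[\Pi_j,b\cdot\nabla]u\|_\infty\lesssim2^{-j\beta}\sum_{l\le j-4}2^{-(j-l)(\eta-\beta)}2^{-l(\alpha+\eta-1-\eps)}+\sum_{l>j-4}2^{-l\beta}2^{-l(\alpha+\eta'-1-\eps)}.
$$
The last sum is $O(2^{-j\beta})$. The first sum is bounded, because $\eta-\beta$ and $\alpha+\eta-1-\eps$ are non-negative and at least one of them is positive.
\end{proof}

\begin{lemma}\label{UNIQ}
Every solution of \eqref{GE} satisfies $\|u\|_{\LT}\le T\|f\|_{\LT}$. In particular, solutions are unique.
\end{lemma}

\begin{proof}
Let $u\in\LT(\bC^s)$ with $s>\alpha$, and fix $0<\theta<\min\{\beta,\eta,s-\alpha\}$. The last two lemmas, with $\theta$ in place of $\beta$, give $\|[\Delta_j,\sG]u\|_{\LT}\le C2^{-j\theta}$. By the definitions of $\sA u$ and $b\cdot\nabla u$, we have $[S_n,\sG]u\to0$ in $\sS'$ for each $t$. Hence $[S_n,\sG]u=-\sum_{j>n}[\Delta_j,\sG]u$ tends to $0$ uniformly. Testing the equation with translates of the kernel of $S_n$, we find
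\begin{equation}\label{moll}
\p_tS_nu=\sG S_nu+f_n,\qquad f_n:=S_nf+[S_n,\sG]u\to f\ \text{ uniformly}.
\end{equation}
Apply Lemma \ref{MAX} to $\pm S_nu$ with $\Lambda=0$, and let $n\to\infty$.
\end{proof}

\subsection{The a priori estimate}

\begin{proof}[Proof of Theorem \ref{APR}]
We treat both assertions together, with $b^*=0$ in the first. In the second, $b+b^*$ satisfies the drift assumption with exponent $1-\alpha$. So Lemmas \ref{MAX} and \ref{UNIQ} apply in both cases, and the second inequality in \eqref{SCH} holds.

Take $\delta$ from Lemma \ref{DISS}. By a partition of unity, write $\phi=\sum_{k=1}^Jp_k$. Here each $p_k$ is smooth and supported in $\operatorname{supp}\phi\cap(\xi_k+B_{\delta|\xi_k|})$ for some $\xi_k\in\operatorname{supp}\phi$, and the choice depends only on $d$ and $K$. Fix $k$ and $j\ge1$, and put
$$
\Pi_j:=p_k(2^{-j}D),\qquad v:=\Pi_ju,\qquad M:=\|v\|_{\LT},\qquad\Lambda:=|2^j\xi_k|^\alpha/(8K).
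$$
Then $\p_tv=\sG v+g$, where $g:=\Pi_jf+[\Pi_j,\sG]u$. We have the pointwise identity
$$
2\operatorname{Re}(\bar v\,\sG v)=\sG|v|^2-\mathcal D(v)-2\vartheta|\nabla v|^2.
$$
Together with Lemma \ref{DISS}, it gives
$$
\p_t|v|^2\le\sG|v|^2-\Lambda|v|^2+\tfrac14\Lambda M^2+2M\|g\|_{\LT}.
$$
By Lemma \ref{MAX}, $M^2\le M^2/4+2M\Lambda^{-1}\|g\|_{\LT}$. Thus $M\lesssim2^{-j\alpha}\|g\|_{\LT}$.

We estimate $g$ by Lemmas \ref{COMA} and \ref{COMB}. For $b^*$ we use the second case of Lemma \ref{COMB}, which applies since $\beta<1-\alpha$. Summing over $k$, taking the supremum over $j$ and adding the block $\Delta_0u$, we get for some $\eps\in(0,\beta)$
\begin{align*}
\|u\|_{\LT(\bC^{\alpha+\beta})}\le{}&C\big(\|u\|_{\LT}+\|f\|_{\LT(\bC^\beta)}+\|u\|_{\LT(\bC^{\alpha+\beta-\eps})}\big)\\
&+C_*\|b^*\|_{\LT(\bC^{1-\alpha})}\|u\|_{\LT(\bC^{\alpha+\beta})},
\end{align*}
where $C_*=C_*(d,\alpha,\beta,K)$. Choose $\eps_0:=1/(2C_*)$, and absorb the intermediate norm by \eqref{interp} and Young's inequality.
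\end{proof}

\section{Proofs of the main results}\label{S4}

\subsection{Existence}

\begin{theorem}\label{EXIST}
Assume \HA{\beta} and \Hb\ with $0<\beta\le\eta$ and $\alpha+\eta>1$. For each $f\in\LT(\bC^\beta)$, equation \eqref{GE} with $\vartheta=0$ has a unique solution, and it satisfies \eqref{SCH}. If $\alpha+\beta<1$, the same holds for the drifts $b+b^*$ of Theorem \ref{APR}.
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{UNIQ}.

\emph{Step 1.} Let $b_n:=\chi(\cdot/n)b$ and $\mathscr B_n:=\sA+(b_n+b^*)\cdot\nabla$, and fix $q\in(\alpha\vee1,2)$. Since $\Delta_j\sA=\sA\Delta_j+[\Delta_j,\sA]$, \eqref{A2} and Lemma \ref{COMA} show that $\sA$ is bounded from $\bC^{q+\beta}$ to $\bC^\beta$, uniformly in $t$. So is $\mathscr B_n$, because $b_n+b^*\in\LT(\bC^\beta)$. The heat semigroup satisfies $\|\e^{t\Delta/n}g\|_{\bC^{q+\beta}}\le C_{n,T}\,t^{-q/2}\|g\|_{\bC^\beta}$ for $0<t\le T$. Hence the map
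$$
u\mapsto\int_0^t\e^{(t-s)\Delta/n}(\mathscr B_nu+f)(s)\,\dif s
$$
is a contraction on $\LT(\bC^{q+\beta})$ for the norm $\sup_t\e^{-\Lambda t}\|u(t)\|_{\bC^{q+\beta}}$, if $\Lambda$ is large. Its fixed point $u^n$ solves $\p_tu^n=n^{-1}\Delta u^n+\mathscr B_nu^n+f$. By Lemma \ref{DRIFT} and Theorem \ref{APR}, $u^n$ satisfies \eqref{SCH} with a constant independent of $n$.

\emph{Step 2.} For fixed $k$, the equation and \eqref{b2} show that $S_ku^n(t,x)$ is Lipschitz in $t$, uniformly in $n$ and locally uniformly in $x$. Also $\|u^n-S_ku^n\|_{\LT}\le C2^{-k\alpha}$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous function $u\in\LT(\bC^{\alpha+\beta})$.

For each $l$, the functions $\Delta_lu^n$ and their spatial derivatives converge boundedly and locally uniformly. So we can pass to the limit in each term of the series defining $\langle\mathscr B_nu^n,\varphi\rangle$. By \eqref{A2} and \eqref{b2}, the terms have a summable bound that is uniform in $n$ and $t$. Thus $u$ is a solution, and Theorem \ref{APR} gives \eqref{SCH}.
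\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(i) and of the first part of Theorem \ref{CRIT}]
Combine Lemma \ref{SYM} and Theorem \ref{EXIST}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
We use the notation of Lemma \ref{SYM}. Its proof gives \eqref{A1} and $I_0\lesssim L$, so only the second bound in \eqref{A2} has to be checked. In case (a), $\Phi_z$ does not depend on $x$, and the $\bC^\beta$ norm is at most $c_0I_0$. In case (b), $|\delta_h\Phi_z|\lesssim\lambda|z||h|^\gamma$, so
$$
|\sA_{x+h}v(0)-\sA_xv(0)|\lesssim\lambda|h|^\gamma\int|z|\kappa(x+h,z)\nu(\dif z)+I_0|h|^\beta\lesssim\lambda|h|^\beta.
$$
This is \eqref{A2} with $\rho=(1-\alpha)/\beta<1$. Theorem \ref{EXIST} now applies in both cases.
\end{proof}

\subsection{The obstruction from large jumps}

For the rest of the paper $\nu$ is the symmetric cylindrical measure. We allow complex $f$; real examples are obtained by taking a real or imaginary part. Fix a non-zero $\omega\in C_c^\infty((0,T))$ with $\omega\ge0$. Suppose that $u$ solves \eqref{PDE} pointwise, with coefficients and $f$ independent of time. Integrating by parts in $t$, we see that
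\begin{equation}\label{UU}
U:=-\int_0^T\omega'(t)u(t)\,\dif t\quad\text{satisfies}\quad\sL_{\kappa,\sigma}U+b\cdot\nabla U=\int_0^T\omega''(t)u(t)\,\dif t.
\end{equation}
If $\kappa=\kappa(z)$ is even, symmetry and Bernstein's inequality give $\|\sL_{\kappa,\mI}\Delta_jU\|_\infty\lesssim2^{j\alpha}\|\Delta_jU\|_\infty$. Hence
\begin{equation}\label{const}
\sL_{\kappa,\mI}:\bC^{\alpha+\beta}\to\bC^\beta\quad\text{is bounded for every }\beta>0.
\end{equation}

Throughout this subsection and the next, $\kappa=1$ if $d\ge2$, and $\kappa(z)=2+\cos z$ if $d=1$. Put $c_\kappa:=\int(1-\cos z_1)\kappa(z)\nu(\dif z)>0$, so that $\sL_{\kappa,\mI}\e^{ix_k}=-c_\kappa\e^{ix_k}$ for each $k$. Also put
$$
V:=\int_0^T\omega(t)\e^{-c_\kappa t}\dif t>0.
$$

Let $g\in C^\infty(\mR)$ be real, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Our first example is
\begin{equation}\label{example}
\sigma(x)z:=z+\varsigma(x_1)z_1e_d,\qquad b:=0,\qquad f(x):=\e^{ix_d}g(x_1),
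\end{equation}
where $\varsigma$ is one of the two functions
$$
\varsigma_{\rm o}(y):=\tfrac12y\chi(y),\qquad\varsigma_{\rm e}(y):=\tfrac12|y|^\gamma\chi(y)\quad(\gamma\le1).
$$
Both choices satisfy \Hs, and the first does so for every $\gamma$. Theorem \ref{MAIN}(i), applied with a small exponent, gives a solution $u\in\LT(\bC^s)$ for some $s\in(\alpha,2)$. If $\alpha<1$, we take $s<1$. With $U$ as in \eqref{UU}, define
$$
H(y):=(\sL_{\kappa,\sigma}-\sL_{\kappa,\mI})U(ye_1),\qquad y\in\mR.
$$
Then $H(0)=0$. Writing $\varsigma=\varsigma(y)$ and $Y:=(y+r)e_1$, we have
\begin{equation}\label{HH}
H(y)=\int_\mR\Big(U(Y+\varsigma re_d)-U(Y)-\varsigma r^{(\alpha)}\p_dU(ye_1)\Big)\frac{\kappa(re_1)\,\dif r}{|r|^{1+\alpha}}.
\end{equation}
Put $E:=0$ if $\alpha<1$, and
$$
E(y):=\int_\mR r\big(\p_dU(Y)-\p_dU(ye_1)\big)\frac{\kappa(re_1)\,\dif r}{|r|^{1+\alpha}}\qquad\text{if }\alpha>1.
$$

\begin{lemma}\label{TAIL}
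There is $c_1>0$ such that, as $y\to0$ with $y\neq0$,
\begin{align*}
H(y)&=\varsigma E(y)+\big(c_1\Gamma(-\alpha)\e^{-i\pi\alpha\sgn(\varsigma)/2}+o(1)\big)|\varsigma|^\alpha&&\text{if }\alpha\ne1,\\
H(y)&=(ic_1+o(1))\,\varsigma\log(1/|\varsigma|)&&\text{if }\alpha=1.
\end{align*}
\end{lemma}

\begin{proof}
Let $\iota:=e_1\cdot e_d\in\{0,1\}$. We first show that, locally uniformly in $x$,
\begin{equation}\label{infty}
\e^{-i\iota R}U(x+Re_1)\longrightarrow
\begin{cases}V\e^{ix_d}&\text{as }R\to+\infty,\\0&\text{as }R\to-\infty.\end{cases}
\end{equation}
The functions $\e^{-i\iota R}u(t,x+Re_1)$ are bounded in $\LT(\bC^s)$ and uniformly Lipschitz in $t$. They solve \eqref{PDE} with matrix $\sigma(x+Re_1)$ and source $\e^{ix_d}g(x_1+R)$. For fixed $x$, this matrix equals $\mI$ when $|R|$ is large. By dominated convergence, every locally uniform subsequential limit solves $\p_tv=\sL_{\kappa,\mI}v+\e^{ix_d}$ if $R\to+\infty$, and $\p_tv=\sL_{\kappa,\mI}v$ if $R\to-\infty$. By uniqueness the limits are $c_\kappa^{-1}(1-\e^{-c_\kappa t})\e^{ix_d}$ and $0$. This proves \eqref{infty}. If $\alpha\ge1$, then $s>1$, and the gradients converge as well.

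The function $k(r):=\e^{i\iota r}\kappa(re_1)$ equals $1$ if $d\ge2$, and $\frac12+2\e^{ir}+\frac12\e^{2ir}$ if $d=1$. Let $\bar k>0$ be its mean value, and put $c_1:=\bar kV$.

(1) \textbf{Case $\alpha\ne1$.} Write $\pm$ for the sign of $\varsigma$, and substitute $r=w/|\varsigma|$ in \eqref{HH}:
$$
\frac{H-\varsigma E}{|\varsigma|^\alpha}=\int_\mR\Big(U(Y\pm we_d)-U(Y)\mp\one_{\alpha>1}w\,\p_dU(Y)\Big)\kappa\Big(\frac{we_1}{|\varsigma|}\Big)\frac{\dif w}{|w|^{1+\alpha}}.
$$
Now $Y=(y+w/|\varsigma|)e_1$. The bracket is $O(|w|^s\wedge1)$ if $\alpha<1$, and $O(|w|^s\wedge|w|)$ if $\alpha>1$. Both bounds are integrable against $|w|^{-1-\alpha}$. By \eqref{infty}, the bracket tends to $0$ for fixed $w<0$. For fixed $w>0$, its product with $\kappa$ is
$$
Vk(w/|\varsigma|)\big(\e^{\pm iw}-1\mp iw\one_{\alpha>1}\big)+o(1).
$$
Dominated convergence removes the $o(1)$ terms, and the Riemann--Lebesgue lemma allows us to replace $k$ by $\bar k$. The claim then follows from the classical formula
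$$
\int_0^\infty\big(\e^{\pm iw}-1\mp iw\one_{\alpha>1}\big)\frac{\dif w}{w^{1+\alpha}}=\Gamma(-\alpha)\e^{\mp i\pi\alpha/2}.
$$

(2) \textbf{Case $\alpha=1$.} The bracket in \eqref{HH} is $O(|\varsigma||r|^s)$ for $|r|\le1$, and $O(1)$ for $|r|\ge1/|\varsigma|$. In between, it equals $\varsigma r\,\p_dU(Y)+O(|\varsigma r|^s)$. Since $s>1$, each of the three $O$-terms contributes $O(|\varsigma|)$. Thus
$$
H(y)=\varsigma\int_{1<|r|<1/|\varsigma|}\p_dU((y+r)e_1)\,\kappa(re_1)\frac{\dif r}r+O(|\varsigma|).
$$
By \eqref{infty}, uniformly for $|y|\le1$, the product $\p_dU((y+r)e_1)\kappa(re_1)$ equals $iV\e^{i\iota y}k(r)+o(1)$ as $r\to+\infty$, and $o(1)$ as $r\to-\infty$. It remains to note that $\int_1^Rk(r)r^{-1}\dif r=\bar k\log R+O(1)$.
\end{proof}

\begin{lemma}\label{NEG1}
The solution for the data \eqref{example} is not in $\LT(\bC^{\alpha+\beta})$ in each of these cases:
\begin{itemize}
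\item[(a)] $\varsigma=\varsigma_{\rm o}$ and $\beta>\alpha$;
\item[(b)] $\varsigma=\varsigma_{\rm e}$, $\alpha<1$ and $\beta>\alpha\gamma$;
\item[(c)] $\varsigma=\varsigma_{\rm e}$, $\alpha=1$ and $\beta\ge\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $u\in\LT(\bC^{\alpha+\beta})$. Then $H\in\bC^\beta(\mR)$ by \eqref{UU} and \eqref{const}. We compare this with Lemma \ref{TAIL}, recalling that $H(0)=0$.

If $\alpha<1$, then near $0$ we have $|H(y)|\asymp|y|^\alpha$ in case (a), and $|H(y)|\asymp|y|^{\alpha\gamma}$ in case (b). Both are impossible.

If $\alpha=1$, then $H$ is not Lipschitz in case (a), although $\beta>1$. In case (c), we have $|H(y)+H(-y)|/|y|^\gamma\to\infty$, which contradicts \eqref{second}.

If $\alpha>1$, we are in case (a), and $U\in\bC^{2\alpha}$. So $\nabla^2U$ is bounded and H\"older continuous of some order greater than $\alpha-1$. Differentiating under the integral shows that $E$ is Lipschitz. Since $\varsigma_{\rm o}$ is odd,
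$$
H(y)+H(-y)=O(y^2)+\big(2c_1\Gamma(-\alpha)\cos(\pi\alpha/2)+o(1)\big)|y/2|^\alpha.
$$
This contradicts \eqref{second} for an exponent in $(\alpha,\beta\wedge2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HALF}]
Use \eqref{example} with $\varsigma=\varsigma_{\rm o}$. Then $\det\sigma=1$, and $u\in\LT(\bC^{2\alpha})$ by Theorem \ref{MAIN}(i). By uniqueness and translation invariance in $x_2,\dots,x_d$, we have $U(x)=\e^{ix_d}Q(x_1)$ for a function $Q$ of one variable. We show that $Q$ is not Lipschitz.

By the definition of $H$,
$$
c_\kappa|D|^\alpha Q(y)=H(y)-c_\kappa Q(y)-\sL_{1,\sigma}U(ye_1).
$$
By \eqref{UU} the last two terms lie in $\bC^{2\alpha}$, so their odd parts are $o(|y|^\alpha)$. By Lemma \ref{TAIL}, the odd part of the bounded function $|D|^\alpha Q$ is therefore $(c_2+o(1))\sgn(y)|y|^\alpha$ as $y\to0$. Here $c_2\ne0$ because $\sin(\pi\alpha/2)\ne0$.

Let $\Psi\in\sS(\mR)$ be the kernel of the multiplier $i\xi|\xi|^{-\alpha}\phi(\xi)$. It is odd, so dominated convergence gives
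\begin{align*}
\Delta_jQ'(0)&=2^{j(1-\alpha)}\int\Psi(y)\,(|D|^\alpha Q)(-2^{-j}y)\,\dif y\\
&=-2^{j(1-2\alpha)}\Big(c_2\int\Psi(y)\sgn(y)|y|^\alpha\dif y+o(1)\Big).
\end{align*}
Away from $0$, the Fourier transform of $\sgn(y)|y|^\alpha$ is a non-zero multiple of $\sgn(\xi)|\xi|^{-1-\alpha}$. So the last integral is a non-zero multiple of $\int\phi(\xi)|\xi|^{-2\alpha}\dif\xi>0$. As $\alpha\le1/2$, it follows that $|S_nQ'(0)|\to\infty$. Thus $Q'\notin L^\infty$.

The real and imaginary parts of $U$ are translates of each other, so neither is Lipschitz. We may therefore replace $f$ by $g(x_1)\cos x_d$, and $u,U$ by their real parts. The first assertion follows from the definition of $U$. For the second, apply It\^o's formula to $S_nu(t-r,X_r)$ and let $n\to\infty$, using \eqref{moll}. This gives $u(t)=\int_0^tP_rf\,\dif r$, and hence $U=\int\omega(t)P_tf\,\dif t$. Now take $T=t_2$ and choose $\omega$ supported in $(t_1,t_2)$.
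\end{proof}

\subsection{Rough coefficients and critical drifts}

\begin{lemma}\label{NEG2}
Let $\beta\le\alpha$. The conclusion of Theorem \ref{MAIN}(ii) holds if $\alpha>1$ and $\gamma<\beta$, and also if $1-\alpha<\eta<\beta$.
\end{lemma}

\begin{proof}
Let $\theta:=\gamma$ in the first case and $\theta:=\eta$ in the second. Put $\zeta(x):=\eps|x_1|^\theta\chi(x_1)$, where $\eps\in(0,1)$, and $f:=\e^{ix_1}$. Take
$$
\sigma=(1+\zeta)\mI,\ b=0\quad\text{in the first case},\qquad\sigma=\mI,\ b=\zeta e_1\quad\text{in the second}.
$$
Theorem \ref{MAIN}(i), with $\theta$ in place of $\beta$, gives solutions $u^\eps$ that are bounded in $\LT(\bC^{\alpha+\theta})$ uniformly in $\eps$. Note that $\alpha+\theta>1$. By the compactness and uniqueness argument used for \eqref{infty}, the functions $U^\eps$ from \eqref{UU} tend to $V\e^{ix_1}$ in $C^1_{\rm loc}$ as $\eps\to0$.

Define $BU:=\p_1U$ in the second case, and
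$$
BU(x):=\int z\cdot\big(\nabla U(x+z)-\nabla U(x)\big)\kappa(z)\nu(\dif z)
$$
in the first. We claim that $(B\e^{ix_1})(0)\ne0$. This is clear in the second case. In the first, put $J:=\int_\mR r\sin r\,|r|^{-1-\alpha}\dif r>0$. The value is $-J$ if $d\ge2$, and $-(2+2^{\alpha-2})J$ if $d=1$. By dominated convergence, we can fix $\eps$ so small that $U=U^\eps$ satisfies $BU(0)\ne0$.

Let $F(y):=(\sL_{\kappa,\sigma}+b\cdot\nabla-\sL_{\kappa,\mI})U(ye_1)$. With $x=ye_1$, this equals $\zeta(x)\p_1U(x)$ in the second case, and
$$
\zeta(x)\int_0^1\!\!\int z\cdot\big(\nabla U(x+(1+r\zeta(x))z)-\nabla U(x)\big)\kappa(z)\nu(\dif z)\,\dif r
$$
in the first. By dominated convergence, in both cases $F(0)=0$ and $F(y)=(\eps BU(0)+o(1))|y|^\theta$ as $y\to0$. Since $\theta<\beta<2$, \eqref{second} shows that $F\notin\bC^\beta$. By \eqref{UU} and \eqref{const}, $u^\eps\notin\LT(\bC^{\alpha+\beta})$.
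\end{proof}

\begin{lemma}\label{NEG3}
Let $\alpha,\beta\in(0,1)$ and $\alpha\vee\beta<s<(\alpha+\beta)\wedge1$. Let $\sigma=\mI$, and let $\kappa$ be as above or $\kappa=1$. There are $b_s\in\bC^{1-\alpha}$ and $f\in\LT(\bC^\beta)$ such that \eqref{PDE} with drift $b_s$ has a unique solution, and it is not in $\LT(\bC^{\alpha+\beta})$. If $\alpha+\beta\ge1$, then $\|b_s\|_{\bC^{1-\alpha}}\to0$ as $s\uparrow1$.
\end{lemma}

\begin{proof}
First let $\kappa=1$. On functions of $y=x_1$, the operator $\sL_{1,\mI}$ acts as
$$
\ell w(y):=\int_0^\infty\big(w(y+r)+w(y-r)-2w(y)\big)\frac{\dif r}{r^{1+\alpha}}.
$$
Let $w_s(y):=\sgn(y)|y|^s$. At $y=1$ the bracket is $O(r^2\wedge1)$, uniformly for $s\in[\alpha,1]$, and it vanishes when $s=1$. By oddness, homogeneity and dominated convergence,
$$
\ell w_s(y)=-A_s\sgn(y)|y|^{s-\alpha},\qquad A_s\to0\ \text{ as }s\uparrow1.
$$
Put
$$
w:=\chi w_s,\qquad\bar b(y):=s^{-1}A_s\chi(y)\sgn(y)|y|^{1-\alpha},\qquad b_s(x):=\bar b(x_1)e_1,\qquad h:=\ell w+\bar bw'.
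$$
On $|y|<1/2$ the singular terms cancel, and $h=-\ell((1-\chi)w_s)$. This function is smooth, since all derivatives of $(1-\chi)w_s$ of positive order are bounded. On $|y|>1/4$, both $\ell w$ and $\bar bw'$ are smooth with bounded derivatives. Hence $h\in C_b^\infty(\mR)$.

Since $w'\in L^1(\mR)$, the product \eqref{young} for $w(x_1)$ is the pointwise product. So $u(t,x):=tw(x_1)\in\LT(\bC^s)$ solves \eqref{PDE} with $f:=w(x_1)-th(x_1)\in\LT(\bC^\beta)$. It is the only solution by Lemma \ref{UNIQ}, and $w\notin\bC^{\alpha+\beta}$ because $s<(\alpha+\beta)\wedge1$.

If $d=1$ and $\kappa=2+\cos z$, then $(\kappa-3)\nu$ is a finite signed measure, so $\sL_{\kappa,\mI}-3\ell$ is bounded on $\bC^s$. The same $u$ therefore solves \eqref{PDE} with drift $3b_s$ and a source in $\LT(\bC^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(ii) and of the second part of Theorem \ref{CRIT}]
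Suppose that \eqref{range} fails. If $\beta>\alpha$, use Lemma \ref{NEG1}(a). So assume $\beta\le\alpha$.

Suppose first that a condition involving $\gamma$ fails. If $\alpha\le1$, then necessarily $\gamma\le1$, and Lemma \ref{NEG1}(b) or (c) applies. If $\alpha>1$, then $\gamma<\beta$, and Lemma \ref{NEG2} applies.

Otherwise a condition involving $\eta$ fails. If $1-\alpha<\eta<\beta$, use Lemma \ref{NEG2}. If $\eta\le1-\alpha$, then $\beta\le\alpha<1$ and $\bC^{1-\alpha}\subset\bC^\eta$, so Lemma \ref{NEG3} applies. This proves Theorem \ref{MAIN}(ii).

Finally, in Theorem \ref{CRIT} we have $\beta\le\alpha<1$. If $\alpha+\beta\ge1$, take $b^*=b_s$ from Lemma \ref{NEG3} with $\kappa=1$ and $s$ close to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

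\bibitem{Ba} R. F. Bass, Regularity results for stable-like operators. \textit{J. Funct. Anal.}, \textbf{257} (2009), 2693--2722.

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case. \textit{J. Funct. Anal.}, \textbf{278} (2020), 108425.

\bibitem{CHZ} Z.-Q. Chen, Z. Hao and X. Zhang, H\"older regularity and gradient estimates for SDEs driven by cylindrical $\alpha$-stable processes. \textit{Electron. J. Probab.}, \textbf{25} (2020), Paper No. 137. Numbering as in arXiv:2001.03873.

\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \textit{Geom. Funct. Anal.}, \textbf{22} (2012), 1289--1321.

\bibitem{DK} H. Dong and D. Kim, Schauder estimates for a class of non-local elliptic equations. \textit{Discrete Contin. Dyn. Syst.}, \textbf{33} (2013), 2319--2347.

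\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, Schauder and Cordes--Nirenberg estimates for nonlocal elliptic equations with singular kernels. arXiv:2308.11383.

\bibitem{HWW} Z. Hao, Z. Wang and M. Wu, Schauder's estimates for nonlocal equations with singular L\'evy measures. arXiv:2002.09887 (February 2020).

\bibitem{LZ} Y. Li and G. Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case. arXiv:2608.09051.

\bibitem{LiZ} C. Ling and G. Zhao, Nonlocal elliptic equation in H\"older space and the martingale problem. \textit{J. Differential Equations}, \textbf{314} (2022), 653--699.

\bibitem{Si} L. Silvestre, On the differentiability of the solution to an equation with drift and fractional diffusion. \textit{Indiana Univ. Math. J.}, \textbf{61} (2012), 557--584.

\bibitem{Tr} H. Triebel, \textit{Theory of Function Spaces II}. Birkh\"auser, 1992.

\bibitem{WZ} H. Wang and Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation. \textit{Comm. Math. Phys.}, \textbf{301} (2011), 105--129.

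\bibitem{XY} L. Xue and Z. Ye, On the differentiability issue of the drift-diffusion equation with nonlocal L\'evy-type diffusion. arXiv:1601.03123.

\end{thebibliography}

\end{document}
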